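\documentclass[aps,prd,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath,bm,slashed}
\newcommand{\tb}{\bar t}
\newcommand{\xb}{\bar x}
\newcommand{\e}{\bm e}
\newcommand{\eps}{\bm\epsilon}
\newcommand{\s}{\bm s}
\newcommand{\sbar}{\bar{\bm s}}
\newcommand{\X}{\bm X}
\newcommand{\Y}{\bm Y}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Complete Spin Correlations in Top Quark Pair Production
by Gluon Fusion with a Forward Jet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that top quark pairs from gluon fusion can be brought into a
single spin configuration, at every energy and scattering angle, by
letting the spin axes depend on the direction of a forward jet. The
optimal axes and the resulting unlike-spin fraction are found in closed
form at tree level, in both the collinear and the high energy limit.
The fraction tends to 100\% when both limits are taken, even where the
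best basis built from the Born kinematics gives at most 67\%. With a
jet on each side of the event it is exactly 100\% in the high energy
limit, for arbitrary jet transverse momenta.
\end{abstract}
\maketitle

\section{Introduction}

ATLAS and CMS now measure the spins of top quark pairs well enough to
establish that they are entangled~\cite{ATLAS,CMS}. These observations
are made either near threshold or at large transverse momentum. Between
the two regions the spin correlation is weak along every pair of axes
in use. It is natural to ask whether this weakness is a property of
gluon fusion or of the way the axes are chosen.

The importance of this choice was pointed out by Mahlon and
Parke~\cite{MP95}. They found that the dominant spin configuration
makes up 80\% of the pairs at the Tevatron in the beamline basis, and
67\% at the LHC in the helicity basis. We call this fraction the
purity, $F$. For $q\bar q\to t\tb$ the off-diagonal basis gives
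$F=1$~\cite{PS,MP97}. For $gg\to t\tb$, Uwer~\cite{Uwer} constructed
the best axes that depend on the Born momenta, and concluded that no
basis with $F=1$ exists. Mahlon and Parke~\cite{MP10} analyzed this
optimum in terms of the gluon helicities, and Cheng, Han and
Low~\cite{CHL} treated the corresponding problem for entanglement.
When the transverse momentum $p_T$ of the top quark equals its mass,
the optimal purity is at most $2/3$.

Gluons are, however, linearly polarized along the transverse momentum
they acquire by radiating~\cite{CCH,CE,CG}. Hagiwara and
Mukhopadhyay~\cite{HM} studied the resulting azimuthal correlation of
two jets accompanying a top pair, and Goldstein and Liuti~\cite{GL}
proposed top spins as a probe of gluon polarization. The work closest
to ours is that of Fucilla~\cite{Fucilla}, which follows a study of
electroproduction~\cite{FHX}. He obtained the spin density matrix of a
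back-to-back heavy quark pair made from one unpolarized and one
linearly polarized gluon, and found a $\cos2\phi$ modulation of its
entanglement. He also traced the special properties of diffractive
pairs to a density matrix of rank two. Related enhancements are known
for longitudinal photons~\cite{QGX} and for polarized lepton or photon
beams~\cite{Fang,Choi}.

In this paper we use the gluon polarization to go beyond the optimum of
Refs.~\cite{Uwer,MP10}. For a gluon with degree of linear polarization
$P$ we find the best axes explicitly. They give $F\ge1/(2-P)$ at every
phase space point, and $F\ge(1+P)/2$ on average. A collinear jet which
keeps at least 80\% of the momentum of its parent parton therefore
yields an average purity above 95\% in gluon fusion. We also solve the
problem away from the back-to-back configuration in the high energy
limit, and for two tagged gluons. The amplitudes we start from are
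known. To our knowledge the axes, the purities and the bounds are new.
They do not conflict with Ref.~\cite{Uwer}, since they use information
which the Born momenta do not contain.

Section~\ref{PROD} gives the production amplitudes, and
Sec.~\ref{AXES} the optimal axes. The purity of samples with one and
two tagging jets is evaluated in Sec.~\ref{TAG}, and the decay
distributions in Sec.~\ref{CORR}. Section~\ref{LIMITS} discusses what
our calculation leaves out, and we conclude in Sec.~\ref{CONC}. The
spinor algebra is collected in the Appendix.

\section{Polarized $t\tb$ Production with a Tagged Gluon}\label{PROD}

We work at tree level with the full color dependence. The top quark
mass is $m$, the mass of the pair is $M$, and $t,\tb$ also denote the
momenta. One gluon has momentum $p$ along the unit vector $\e_3$, color
$a$, and real transverse polarization $\eps$. The other gluon, which we
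call tagged, has color $b$. It is radiated by a parton moving along
$n\propto(1,0,0,-1)$, leaving a jet of transverse momentum $-\bm k$.
Thus $\bm k=\bm t_\perp+\bar{\bm t}_\perp$. If the jet and the pair are
separated by a rapidity $\Delta y$, the tagged gluon takes a fraction
\begin{equation}
z=\Bigl[1+k\,e^{\Delta y}/\sqrt{M^2+k^2}\,\Bigr]^{-1},
\qquad k=|\bm k|,
\end{equation}
of the light-cone momentum of its parent. For example, $M=450$~GeV,
$k=40$~GeV and $\Delta y=4$ give $z=0.17$. We consider the high energy
limit, $z\to0$ at fixed $k$, and the collinear limit, $k\to0$ at fixed
$z$. We also define
\begin{equation}
x=\frac{t\cdot n}{p\cdot n},\qquad \xb=1-x,\qquad \xi=x-\xb .
\end{equation}
In the collinear limit $\xi=\beta\cos\theta^*$, where $\beta$ and
$\theta^*$ are the speed and scattering angle of the top quark in the
rest frame of the pair.

Directions in the top quark rest frame are specified by their
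components along the triad
\begin{equation}
E_j(t)=e_j+\frac{t^j}{t\cdot n}\,n\quad(j=1,2),\qquad
E_3(t)=\frac tm-\frac{m}{t\cdot n}\,n ,
\label{triad}
\end{equation}
where $e_j=(0,\e_j)$. For the anti-top quark we use $E_j(\tb)$. A spin
basis is then a pair of unit three-vectors $\s,\sbar$. Since $\sbar$
may be reversed, we can always take the dominant configuration to be
that of unlike spins.

In terms of two-component spinors $\chi,\eta$ for the $t$ and $\tb$,
every amplitude we need has the form $\chi^\dagger Q\eta$, up to a
common factor, with
\begin{equation}
Q=Q_0-i\bm Q\cdot\bm\sigma,\qquad Q_0,\ \bm Q\ \text{real}.
\label{quat}
\end{equation}
That is, $Q$ is a real quaternion. We identify a three-vector $\bm a$
with $-i\bm a\cdot\bm\sigma$, so that
$\bm a\bm b=-\bm a\cdot\bm b+\bm a\times\bm b$, and we regard
$1,\e_1,\e_2,\e_3$ as an orthonormal basis of a real four-dimensional
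space. Let $D$ be the linear map which multiplies the $\e_3$ component
by $\xi$ and leaves the other three alone, and put
\begin{equation}
Q(\eps,\X)=D\bigl[(\eps\times\e_3)\,\X\bigr].
\label{QX}
\end{equation}

In the high energy limit the parent parton couples to the exchanged
gluon through a current proportional to $n^\mu$~\cite{CCH,CE}. As shown
in the Appendix, the amplitude is then
\begin{equation}
{\cal M}\propto T^aT^b\,Q(\eps,\X_1)+T^bT^a\,Q(\eps,\X_2),
\label{ampHE}
\end{equation}
where
\begin{gather}
\X_1=\frac{\Y_t}{Y_t^2}-\frac{\Y_0}{Y_0^2},\qquad
\X_2=\frac{\Y_0}{Y_0^2}-\frac{\Y_{\tb}}{Y_{\tb}^2},\\
\Y_t=\bm t_\perp+m\e_3,\qquad
\Y_{\tb}=-\bar{\bm t}_\perp+m\e_3,\qquad
\Y_0=\xb\,\Y_t+x\,\Y_{\tb}.
\end{gather}
Note that $\Y_t=\Y_0+x\bm k$, $\Y_{\tb}=\Y_0-\xb\bm k$ and
$Y_0^2=x\xb M^2$.

In the collinear limit we need the amplitude for an on-shell tagged
gluon of real polarization $\eps'$. It is
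\begin{equation}
{\cal M}\propto\frac{x\,T^aT^b+\xb\,T^bT^a}{\sqrt{x\xb}}\;
Q(\eps,H\eps'),\qquad H=1-\frac{2\,\Y_0\Y_0^T}{Y_0^2}.
\label{ampON}
\end{equation}
With $\bm t_\perp=p_T\e_1$, the reflection $H$ acts as
$H\e_1=C\e_1-S\e_3$ and $H\e_2=\e_2$, where
\begin{equation}
C=\frac{m^2-p_T^2}{m^2+p_T^2},\qquad S=\frac{2mp_T}{m^2+p_T^2}.
\end{equation}
As a check, the color sum in the square of~(\ref{ampON}) is
$(7+9\xi^2)/3$, and the polarization sum is
\begin{equation}
\sum_{\eps,\eps'}|Q|^2=2+2\xi^2+(1-\xi^2)S^2
=2\,\frac{1+2\beta^2\sin^2\theta^*-\beta^4-\beta^4\sin^4\theta^*}
{1-\xi^2}.
\end{equation}
With $4x\xb=1-\xi^2$, these reproduce the $\beta$ and $\theta^*$
dependence of the spin-summed result of Ref.~\cite{MP95}.

\section{Optimal Spin Axes}\label{AXES}

After the unobserved colors and polarizations are summed, the spin
state is an incoherent mixture of quaternions $Q_i$. It is described by
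the real symmetric $4\times4$ matrix
$\rho=\sum_i|Q_i\rangle\langle Q_i|$. We prove in the Appendix that the
unlike-spin fraction is
\begin{equation}
F=\frac{\Tr\Pi\rho}{\Tr\rho},\qquad
\Pi\,Q=\tfrac12\,(Q-\s\,Q\,\sbar),
\label{proj}
\end{equation}
and that $\Pi$ is the orthogonal projector on a two-dimensional plane.
Every plane occurs. The one spanned by $U$ and $V$ corresponds to
\begin{equation}
\s\propto\operatorname{vec}(VU^\dagger),\qquad
\sbar\propto\operatorname{vec}(U^\dagger V),
\label{plane}
\end{equation}
where ``vec'' denotes the vector part. The maximal purity is therefore
the sum of the two largest eigenvalues of $\rho/\Tr\rho$. This is the
prescription of Ref.~\cite{Uwer} in another form. In particular, $F=1$
is attainable whenever only two quaternions contribute. For
$q\bar q\to t\tb$ these come from the two transverse components of the
light quark current, and~(\ref{plane}) is the off-diagonal basis.

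In both limits of Sec.~\ref{PROD} the mixture consists of the
quaternions $Q(\eps,\X)$, where $\eps=\e_1,\e_2$ and $\X$ runs over a
set of real vectors. All that matters about this set is the single
vector
\begin{equation}
\bm w=\e_3-2W\e_3,\qquad W=\frac{\sum\X\X^T}{\sum\X^2}.
\label{wdef}
\end{equation}
It is a weighted mean of the unit vectors $\e_3-2X_3\X/\X^2$, so
$w=|\bm w|\le1$. From it we form
\begin{equation}
h=\tfrac12\bigl[\xi^2(1+w_3)+1-w_3\bigr],\qquad
\bm r=\xi\,\bm w_\perp+\tfrac12\bigl[\xi^2(1+w_3)-1+w_3\bigr]\e_3 ,
\label{hr}
\end{equation}
which obey $r^2=h^2-\xi^2(1-w^2)$. Our central result is that the
largest purity over all spin bases is
\begin{equation}
F_{\max}=\frac12\left[1+\frac{w+r}{1+h}\right]\ \ge\ \frac1{2-w}.
\label{main}
\end{equation}
To describe the axes which attain it, let $\bm f$ be the unit vector
along $\bm w_\perp$. Let $\vartheta$ and $\vartheta'$ be the angles of
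$\bm w$ and $\bm r$, measured from $\e_3$ towards $\bm f$. Then
\begin{equation}
\s=\e_3\cos\frac{\vartheta'-\vartheta}2
   +\bm f\sin\frac{\vartheta'-\vartheta}2,\qquad
\sbar=\e_3\cos\frac{\vartheta'+\vartheta}2
   +\bm f\sin\frac{\vartheta'+\vartheta}2 .
\label{axes}
\end{equation}
If $\bm w_\perp$, $\bm w$ or $\bm r$ vanishes, the corresponding
transverse direction or angle may be chosen freely.

To derive these results, first take $\xi=1$ and a single unit vector
$\X$. The two quaternions are, up to sign, $\e_1\X$ and $\e_2\X$. They
are orthonormal, so $\rho$ is the projector on their plane.
By~(\ref{plane}) this plane has $\s=\e_3$ and
$\sbar=\X\e_3\X=\e_3-2X_3\X$. The projector~(\ref{proj}) depends on
$\sbar$ only through a linear term, so the average over $\X$ replaces
$\sbar$ by $\bm w$. Restoring $\xi$, and choosing a convenient
normalization, we have
\begin{equation}
\rho=D\,(1+\Sigma)\,D,\qquad \Sigma\,Q=-\e_3\,Q\,\bm w .
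\end{equation}
Put $\bm g=\e_3\times\bm f$. Quaternion multiplication gives
\begin{align}
\Sigma\,1&=w_3-w_\perp\bm g, &
\Sigma\,\bm g&=-w_\perp-w_3\bm g,\nonumber\\
\Sigma\,\e_3&=w_3\e_3+w_\perp\bm f, &
\Sigma\,\bm f&=w_\perp\e_3-w_3\bm f .
\end{align}
Hence $\rho$ splits into two blocks, acting on $(1,\bm g)$ and on
$(\e_3,\bm f)$:
\begin{equation}
\rho=\begin{pmatrix}1+w_3&-w_\perp\\-w_\perp&1-w_3\end{pmatrix}
\oplus
\begin{pmatrix}\xi^2(1+w_3)&\xi w_\perp\\ \xi w_\perp&1-w_3\end{pmatrix}.
\label{blocks}
\end{equation}
This happens even though the jet generally lies outside the production
plane, so that the event has no reflection symmetry.

The first block has eigenvalues $1\pm w$, and the second $h\pm r$. They
are ordered as
\begin{equation}
1+w\ \ge\ h+r\ \ge\ 1-w\ \ge\ h-r .
\label{order}
\end{equation}
The middle inequality holds because $h+r$ is at least the diagonal
entry $1-w_3$. For the outer two, write the second block as $DBD$,
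where $B$ has eigenvalues $1\pm w$. It has the same spectrum as
$B^{1/2}D^2B^{1/2}$, which is bounded above by $B$ since $\xi^2\le1$.

The equality in~(\ref{main}) follows from~(\ref{order}). So does the
bound, because the upper two eigenvalues sum to at least $2$ and the
lower two to at most $2(1-w)$. The upper two eigenvectors are
$U=\cos(\vartheta/2)-\bm g\sin(\vartheta/2)$ and
$V=\e_3\cos(\vartheta'/2)+\bm f\sin(\vartheta'/2)$. Inserting them
in~(\ref{plane}) gives~(\ref{axes}).

\section{Purity of the Tagged Samples}\label{TAG}

We begin with one jet in the collinear limit. Here the cross section,
with the top spins left open, is the Born expression contracted with a
splitting tensor~\cite{CG}. For an unpolarized quark or gluon parent
this tensor is proportional to
\begin{equation}
z\,\delta^{ij}+4\,\frac{1-z}z\,\hat k^i\hat k^j
\qquad\text{or}\qquad
\Bigl[\frac z{1-z}+z(1-z)\Bigr]\delta^{ij}
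+2\,\frac{1-z}z\,\hat k^i\hat k^j ,
\end{equation}
respectively. The tagged gluon is thus polarized along or across
$\bm k$ with probabilities $(1\pm P)/2$, where
\begin{equation}
P_q=\Bigl[1+\frac{z^2}{2(1-z)}\Bigr]^{-1},\qquad
P_g=\Bigl[1+\frac{z^2}{1-z}\Bigr]^{-2}.
\end{equation}
Both decrease with $z$, and $P_g\le P_q$. Any mixture of parents has
$P\ge P_g$, whatever the parton densities.

Let $\phi$ be the azimuth of $\bm k$ about $\e_3$, measured from
$\bm t_\perp$. The two polarizations correspond to
$\X=(C\cos\phi,\,\sin\phi,\,-S\cos\phi)$ and to the same vector with
$\phi\to\phi+\pi/2$. Equation~(\ref{wdef}) gives
\begin{equation}
\bm w=C\,(S\e_1+C\e_3)
+PS\bigl[(C\e_1-S\e_3)\cos2\phi+\e_2\sin2\phi\bigr],
\qquad w^2=C^2+P^2S^2 .
\label{wcoll}
\end{equation}
Setting $P=0$ recovers the untagged optimum of Refs.~\cite{Uwer,MP10},
which we label by a subscript $0$. At $p_T=m$ we have $w_0=0$ and
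$F_0=2/(3+\xi^2)\le2/3$. For general $P$, since $C^2+S^2=1$, we have
$w\ge P$ and therefore
\begin{equation}
F_{\max}\ge\frac1{2-P}\qquad
\text{for all }\beta,\ \theta^*,\ \phi .
\label{point}
\end{equation}
This bound cannot be improved. It is an equality at $p_T=m$,
$\phi=\pi/2$ and $\xi^2=(1-P)/(1+P)$.

For $P=1$ the like-spin amplitudes vanish identically. The axes follow
from~(\ref{plane}) with $U=D(\e_1\X)$, $V=D(\e_2\X)$ and
$\X=H\hat{\bm k}$:
\begin{align}
\s&\propto(\xi X_\perp^2+X_3^2)\,\e_3-(1-\xi)X_3\,\X_\perp,\nonumber\\
\sbar&\propto(\xi X_\perp^2-X_3^2)\,\e_3-(1+\xi)X_3\,\X_\perp .
\label{recoil}
\end{align}
(At the exceptional points $\xi=X_3=0$ any $\s=\sbar$ will do.) We call
this the recoil basis. The case $p_T=m$ shows why the jet is needed.
For $\phi=0$ the two spins along the axes $E_3$ are always alike,
while for $\phi=\pi/2$ they are always unlike. An untagged sample mixes
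the two. The sign of $\phi$ matters as well. Combining $\phi$ with
$-\phi$ deletes $w_2$, and at $\phi=\pi/4$ this removes the entire
gain.

Next we average over the azimuth of the jet, with the rate
$\Tr\rho=2(1+h)$ as weight. By~(\ref{hr}) and~(\ref{wcoll}), the
unweighted means of $h$ and $\bm r$ are $h_0$ and $\bm r_0$. The mean
of $r$ is then at least $r_0$, and
\begin{equation}
\langle F_{\max}\rangle\ \ge\ F_0
+\frac{\sqrt{C^2+P^2S^2}-|C|}{2(1+h_0)} .
\label{gain}
\end{equation}
Any nonzero $P$ thus improves strictly on the untagged optimum at every
Born point with $p_T>0$.

A second bound is obtained by using the recoil basis, which requires no
knowledge of $P$. Gluons polarized along $\bm k$ then give only unlike
spins. The two polarizations have the same azimuthally averaged cross
section, since they differ by a shift of $\phi$. Hence
\begin{equation}
\langle F\rangle\ge\tfrac12(1+P).
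\label{mean}
\end{equation}
This survives integration over any region of $\beta$ and $\theta^*$.
Some values are listed in Table~\ref{TAB}.

\begin{table}
\caption{Polarization of the tagged gluon, and lower bounds on the
purity in gluon fusion in the collinear limit. The bounds use $P_g$ and
hold for any mixture of parents and any smaller $z$. Entries are
rounded down.}
\label{TAB}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$z$&$P_q$&$P_g$&Every point, Eq.~(\ref{point})
&Average, Eq.~(\ref{mean})\\ \hline
0.1&0.994&0.978&97.8\%&98.9\%\\
0.2&0.975&0.907&91.4\%&95.3\%\\
0.3&0.939&0.785&82.3\%&89.2\%
\end{tabular}
\end{ruledtabular}
\end{table}

We now allow the jet an arbitrary transverse momentum, in the high
energy limit. The color sums in the square of~(\ref{ampHE}) are $16/3$
for each ordering and $-2/3$ for the interference. The state is
therefore of the form treated in Sec.~\ref{AXES}, with the two vectors
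\begin{equation}
\X_+=\sqrt{7/2}\,(\X_1+\X_2),\qquad \X_-=\sqrt{9/2}\,(\X_1-\X_2).
\end{equation}
Equations~(\ref{main}) and~(\ref{axes}) give the exact optimum. To see
how large it is, note from~(\ref{wdef}) that
\begin{equation}
1-w^2=4\bigl[W_{33}-(W^2)_{33}\bigr]
=\frac{4\,|\e_3\times(\X_+\times\X_-)|^2}{(\X_+^2+\X_-^2)^2}.
\end{equation}
The identity $|\Y/Y^2-\Y'/Y'^2|^2=|\Y-\Y'|^2/(Y^2Y'^2)$ gives
\begin{equation}
\X_+^2+\X_-^2=\frac{k^2N}{Y_0^2Y_t^2Y_{\tb}^2},\qquad
N=9\xb^2Y_t^2+9x^2Y_{\tb}^2-Y_0^2 .
\end{equation}
Furthermore $\X_+\times\X_-=-\sqrt{63}\,\X_1\times\X_2$, and
\begin{equation}
\X_1\times\X_2
=\frac{\xb Y_t^2+xY_{\tb}^2-Y_0^2}{Y_0^2Y_t^2Y_{\tb}^2}\;\bm k\times\Y_0
=\frac{x\xb k^2}{Y_0^2Y_t^2Y_{\tb}^2}\;\bm k\times\Y_0 .
\end{equation}
Since $\e_3\times(\bm k\times\Y_0)=m\bm k$, we arrive at
\begin{equation}
1-w^2=\frac{252\,x^2\xb^2m^2k^2}{N^2}\ \le\
\frac{144}7\,\frac{m^2k^2}{M^4}.
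\label{finitek}
\end{equation}
For the last step we used $Y_0^2\le2(\xb^2Y_t^2+x^2Y_{\tb}^2)$, which
implies $N\ge\frac72Y_0^2=\frac72x\xb M^2$. The loss of purity is
therefore of second order in $k$, uniformly in all angles. For
$m=173$~GeV and $k\le40$~GeV, Eqs.~(\ref{main}) and~(\ref{finitek})
give $F_{\max}>96\%$ everywhere. For $M\ge450$~GeV they give
$F_{\max}>98\%$ up to $k=40$~GeV, and $F_{\max}>92\%$ up to
$k=100$~GeV.

Even this loss disappears if there is a jet on each side. Let $n'$ be
the direction of the second beam, and let $q_a,q_b$ be the exchanged
momenta, with $q_a\cdot n'=q_b\cdot n=0$ and $K=q_a+q_b$. When both
jets are far from the pair in rapidity, the amplitude is proportional
to $T^aT^b\,\bar u\Gamma_1v+T^bT^a\,\bar u\Gamma_2v$,
where~\cite{CCH,CE}
\begin{equation}
\Gamma_1=\slashed n'\frac1{\slashed t-\slashed q_a-m}\slashed n
+\frac{\slashed L}{M^2},\qquad
\Gamma_2=\slashed n\frac1{\slashed t-\slashed q_b-m}\slashed n'
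-\frac{\slashed L}{M^2},
\end{equation}
and $L$ is the Lipatov vertex,
\begin{equation}
L=2(K\cdot n')\,n-2(K\cdot n)\,n'
+(n\cdot n')\Bigl[q_a-q_b-\frac{q_a^2\,n'}{K\cdot n'}
+\frac{q_b^2\,n}{K\cdot n}\Bigr].
\end{equation}
Both $\Gamma$'s are real polynomials in slashed real vectors. By the
Appendix they define two real quaternions $Q_1$ and $Q_2$. The colors
and helicities of the external partons only determine the coefficients
with which these two appear. Consequently, in the basis
\begin{equation}
\s\propto\operatorname{vec}(Q_2Q_1^\dagger),\qquad
\sbar\propto\operatorname{vec}(Q_1^\dagger Q_2),
\label{twojet}
\end{equation}
the like-spin amplitudes vanish for all transverse momenta of the jets
and the top quarks. If $Q_1$ and $Q_2$ are parallel, any plane
containing them serves.

\section{Correlations in Production and Decay}\label{CORR}

We treat the decays in the narrow width approximation. Let $\theta_i$
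be the angle between a decay product of the top quark and $\s$, and
$\theta_{\bar\imath}$ the angle between one of the anti-top quark and
$\sbar$, each in the rest frame of its parent. Their joint distribution
is~\cite{MP95}
\begin{equation}
\frac1\sigma\frac{d^2\sigma}{d\cos\theta_i\,d\cos\theta_{\bar\imath}}
=\frac{1+\kappa\cos\theta_i\cos\theta_{\bar\imath}}4,\qquad
\kappa=(1-2F)\,\alpha_i\alpha_{\bar\imath},
\end{equation}
with analyzing powers $\alpha=\pm1$ for the leptons $\ell^\pm$. For
dilepton events in the recoil basis, Eq.~(\ref{mean}) reads simply
\begin{equation}
\kappa\ge P .
\end{equation}
Thus $\kappa>0.90$ for $z\le0.2$, at any $p_T$. At $p_T=m$ no untagged
basis gives more than $1/3$.

With two collinear jets all three spin components can be correlated at
once. If both gluons are fully polarized, along $\hat{\bm k}_a$ and
$\hat{\bm k}_b$, Eq.~(\ref{ampON}) contains the single quaternion
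$Q_*=Q(\hat{\bm k}_a,H\hat{\bm k}_b)$. It is nonzero outside a set of
measure zero and defines a rotation $R_*\bm a=Q_*\bm aQ_*^{-1}$. Every
choice of $\sbar$ then gives $F=1$ with $\s=R_*\sbar$, so the pair is
maximally entangled at every $\beta$ and $\theta^*$.

To observe this, define $\cos\Theta=\bm\ell_+\cdot R_*\bm\ell_-$, where
$\bm\ell_\pm$ are the lepton directions in the triads~(\ref{triad}).
By~(\ref{prob}), a quaternion $Q$ produces the distribution
$1+\bm\ell_+\cdot R_Q\bm\ell_-$. Its slope in $\cos\Theta$ is
$\frac13\Tr R_QR_*^T=\frac13(4\cos^2\delta-1)$, where $\delta$ is the
angle between $Q$ and $Q_*$. This equals $1$ for $Q=Q_*$ and is never
below $-\frac13$. For polarizations $P_a$ and $P_b$, the argument that
led to~(\ref{mean}) shows that $Q_*$ accounts for a fraction
$(1+P_a)(1+P_b)/4$ of the events once both azimuths are averaged.
Therefore
\begin{equation}
\frac1\sigma\frac{d\sigma}{d\cos\Theta}=\frac{1+\lambda\cos\Theta}2,
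\qquad \lambda\ge\frac{P_a+P_b+P_aP_b}3 .
\end{equation}
Separable spin states have $\lambda\le1/3$~\cite{AdN}, whereas
$z\le0.2$ on both sides gives $\lambda>0.87$. Without the jets, the
largest eigenvalue of $\rho/\Tr\rho$ at $p_T=m$ is at most $1/3$, so no
choice of rotation gives more than $\lambda=1/9$ there.

The entanglement with one jet also follows from Sec.~\ref{AXES}. The
eigenvectors of $\rho$ are real quaternions, so the concurrence is
fixed by the largest eigenvalue~\cite{HW}. It equals
$\max\{0,(w-h)/(1+h)\}$. This includes the terms odd in $\phi$, and in
the high energy limit it holds at any $k$. For $P=0$ and $p_T>m$ it
turns on at $\beta^4(1+\sin^4\theta^*)=1$, as in Ref.~\cite{AdN}.

\section{Corrections and New Physics}\label{LIMITS}

Our formulas are exact at tree level in the limits stated. A real jet
has both $z$ and $k/M$ finite. We have computed the effect of each
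separately, but have not bounded the terms which involve both. The
numbers above also refer to gluon fusion alone. If a fraction $f$ of
the tagged events comes from $q\bar q$ annihilation, the bounds on $F$
should be multiplied by $1-f$. At the parton level that channel is
suppressed by a power of $z$, because the splitting functions which
send a quark into the hard process have no $1/z$ pole.

The gain in purity is paid for in rate, since each tagging jet costs a
power of $\alpha_s$ and must lie in the forward region. We have not
simulated the rates or the detector response, and we make no claim
about the net statistical sensitivity.

Where the like-spin tree amplitudes vanish, nothing can interfere with
them. Virtual corrections then produce like-spin pairs only at relative
order $\alpha_s^2$. Additional real radiation does so at relative order
$\alpha_s$, possibly with logarithmic enhancement, and has not been
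included. A new production amplitude likewise enters the like-spin rate
only through its square. The tagged bases thus provide a leading-order
null test for gluon fusion, as the off-diagonal basis does for
$q\bar q$ annihilation.

\section{Conclusions}\label{CONC}

The weak spin correlation in $gg\to t\tb$ at intermediate $p_T$ comes
from averaging over the linear polarizations of both gluons. Knowing
one of them is enough to restore a basis without like-spin pairs, and a
forward jet supplies that knowledge with unpolarized beams. The best
purity and axes are given by Eqs.~(\ref{main}) and~(\ref{axes}). For a
collinear jet the averaged purity exceeds the untagged optimum at every
$p_T>0$, and it is above 95\% for $z\le0.2$. In the high energy limit
the like-spin fraction is at most of order $m^2k^2/M^4$ with one jet,
and is zero with two. The mechanism that gives complete correlation in
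$q\bar q$ annihilation therefore also operates in the channel which
dominates at the LHC.

\appendix*
\section{Quaternion Amplitudes for Massive Fermions}

Here we derive Eqs.~(\ref{quat}), (\ref{proj}), (\ref{plane}),
(\ref{ampHE}) and~(\ref{ampON}). The spinors are those of light-cone
perturbation theory~\cite{BKS}. Real quaternions correspond to real
superpositions of the ``magic basis'' of two-qubit states~\cite{HW}.

In the Dirac representation let $u_0=(\chi,0)$ and $v_0=(0,\eta)$. Up
to a constant we take
\begin{equation}
u(t)=\frac{(\slashed t+m)\slashed n\,u_0}{\sqrt{t\cdot n}},\qquad
v(\tb)=\frac{(\slashed{\tb}-m)\slashed n\,v_0}{\sqrt{\tb\cdot n}} .
\end{equation}
Moving the spin operator $\gamma_5\slashed E_j$ to the right turns it
into $\gamma_5\slashed e_j$ acting on the rest spinor. The spin along
$E_j$ is thus represented by $\sigma_j$ on $\chi$ and by $-\sigma_j$ on
$\eta$.

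Let $\Gamma$ be a real polynomial in slashed real vectors. The
amplitude $\bar u\Gamma v$ contains
$\slashed n(\slashed t+m)\Gamma(\slashed{\tb}-m)\slashed n$. Decompose
every vector along $p$, $n$ and the transverse plane, and use
$\slashed n^2=\slashed p^2=0$ and
$\slashed n\slashed p\slashed n=2(p\cdot n)\slashed n$. What remains is
$\slashed n$ times a real combination of $1$, $\gamma^1$, $\gamma^2$
and $\gamma^1\gamma^2$. With $\slashed n=\gamma^0+\gamma^3$,
\begin{equation}
\bar u_0\,\slashed n\,\{1,\gamma^1,\gamma^2,\gamma^1\gamma^2\}\,v_0
=\chi^\dagger\{\sigma_3,\sigma_1,\sigma_2,-i\}\eta
=i\chi^\dagger\{\e_3,\e_1,\e_2,-1\}\eta .
\label{dict}
\end{equation}
This proves~(\ref{quat}) and shows how $Q$ is computed from $\Gamma$.

For spins along $\s$ and $\sbar$ we have
$\chi\chi^\dagger=\frac12(1+\s\cdot\bm\sigma)$ and
$\eta\eta^\dagger=\frac12(1-\sbar\cdot\bm\sigma)$. Hence
\begin{equation}
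|\chi^\dagger Q\eta|^2=\tfrac12|Q|^2\,(1-\s\cdot R_Q\sbar),\qquad
R_Q\bm a=Q\bm aQ^{-1}.
\label{prob}
\end{equation}
Since $|Q|^2\,\s\cdot R_Q\sbar=\langle\s Q,Q\sbar\rangle
=-\langle Q,\s Q\sbar\rangle$, the unlike-spin fraction is given
by~(\ref{proj}). The map $Q\mapsto-\s Q\sbar$ is orthogonal and squares
to one. Its two eigenspaces are exchanged by left multiplication with a
unit vector perpendicular to $\s$, so each has dimension two.

Conversely, let $U$ and $V$ be orthonormal. Then $\s=VU^\dagger$ and
$\sbar=U^\dagger V$ have unit length and no scalar part. They satisfy
$\s U=U\sbar$ and $\s V=V\sbar$, so $\Pi$ projects on the plane of $U$
and $V$. Orthonormalizing a general pair multiplies the vector parts
in~(\ref{plane}) by a common positive number, which establishes that
equation.

We turn to the amplitudes. The scale of $n$ affects only an overall
factor, so we set $p\cdot n=1$. Because $\eps$ is transverse,
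$\epsilon\cdot n=0$, and the diagrams in which the untagged gluon
attaches to the parent parton drop out at high energy. The other three
give
\begin{equation}
\bar u\left[
T^aT^b\,\frac{\slashed\epsilon(\slashed t-\slashed p+m)\slashed n}
{-2p\cdot t}
+T^bT^a\,\frac{\slashed n(\slashed p-\slashed{\tb}+m)\slashed\epsilon}
{-2p\cdot\tb}
-[T^a,T^b]\,\frac{2\slashed\epsilon_K}{M^2}\right]v ,
\label{diagrams}
\end{equation}
where $K=t+\tb$ and $\epsilon_K=\epsilon-(\epsilon\cdot K)\,n$. The
denominators are $2p\cdot t=Y_t^2/x$, $2p\cdot\tb=Y_{\tb}^2/\xb$ and
$M^2=Y_0^2/(x\xb)$.

For any vectors with $l\cdot n=x$ and $\bar l\cdot n=\xb$, the
reduction described above yields
\begin{equation}
\slashed n(\slashed l+m)\,\slashed\epsilon_{l+\bar l}\,
(\slashed{\bar l}-m)\slashed n=2\slashed n\,G(j),\qquad
G(j)=\xb\,\slashed j\slashed\epsilon-x\,\slashed\epsilon\slashed j
+m\slashed\epsilon ,
\end{equation}
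with $j=\xb\,l_\perp-x\,\bar l_\perp$. We apply this to the three terms
of~(\ref{diagrams}) with $(l,\bar l)=(t,p-t)$, $(p-\tb,\tb)$ and
$(t,\tb)$, after inserting
$\bar u=\bar u\slashed n(\slashed t+m)/(2x)$ and
$v=(\slashed{\tb}-m)\slashed n\,v/(2\xb)$ as needed. The result is
\begin{equation}
\bar u\,\slashed n\left[T^aT^b\,\frac{G(t_\perp)}{Y_t^2}
-T^bT^a\,\frac{G(-\tb_\perp)}{Y_{\tb}^2}
-[T^a,T^b]\,\frac{G(\xb t_\perp-x\tb_\perp)}{Y_0^2}\right]v .
\label{wave}
\end{equation}
This is the familiar wave function form of the amplitude (see, for
example, Ref.~\cite{Fucilla}). In it $u$ and $v$ may be replaced by
$u_0$ and $v_0$ at the cost of a factor proportional to $\sqrt{x\xb}$.
In terms of Euclidean transverse vectors,
\begin{equation}
G(j)=\xi\,\bm j\cdot\eps+(\bm j\times\eps)_3\,\gamma^1\gamma^2
-m\,\eps\cdot\bm\gamma .
\end{equation}
By~(\ref{dict}) this corresponds to the quaternion
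\begin{equation}
(\eps\times\bm j)_3+\xi(\bm j\cdot\eps)\,\e_3-m\eps
=Q(\eps,\bm j+m\e_3),
\end{equation}
and~(\ref{wave}) becomes~(\ref{ampHE}).

Lastly, the momentum of the tagged gluon is
$K-p=k_\perp+\frac12(M^2+k^2)\,n$. The sum of the three diagrams
vanishes when contracted with this momentum. The amplitude for
polarization $\eps'=\hat{\bm k}$ is therefore $-(M^2+k^2)/(2k)$
times~(\ref{wave}). As $k\to0$ the gluon goes on shell, while
$\X_1\simeq xH\bm k/Y_0^2$ and $\X_2\simeq\xb H\bm k/Y_0^2$. This
gives~(\ref{ampON}).

\end{document}
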